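\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prob}[lem]{Problem}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dirichlet non-improvable numbers: an elementary proof]{An elementary proof of the zero-infinity law for Dirichlet non-improvable numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hussain, Kleinbock, Wadleigh and Wang showed that, for an essentially sub-linear dimension function $f$, the Hausdorff $f$-measure of the set of $\psi$-Dirichlet non-improvable numbers is zero or infinite according as an explicit series converges or diverges. We give a short proof from first principles. It needs no continued fractions, neither Khintchine's nor Jarn\'ik's theorem, and no mass transference or mass distribution principle. We also weaken the monotonicity hypothesis on which the original proof relies, and show by an example that it cannot be dropped.
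\end{abstract}

\maketitle

\section{Introduction}

\noindent Dirichlet's theorem provides, for every $x\in\R$ and $t>1$, integers $p,q$ with $|qx-p|\le 1/t$ and $1\le q<t$. If $1/t$ is replaced by something smaller, the statement acquires exceptions, and one would like to know how numerous they are. In terms of Hausdorff measure the answer was found by Hussain, Kleinbock, Wadleigh \& Wang \cite{HKWW}. The purpose of this note is to reach it by a much shorter route.

Throughout, $\|x\|$ is the distance from $x$ to the nearest integer. Intervals have positive length, written $|I|$, and `i.m.' abbreviates `infinitely many'.

\subsection{Improving Dirichlet's theorem: the metric results}

Let $\psi:[t_0,\infty)\to(0,\infty)$ be non-increasing, with $t\psi(t)<1$ for all large $t$. The set $D(\psi)$ of \emph{$\psi$-Dirichlet improvable} numbers consists of those $x\in\R$ for which the inequalities $|qx-p|<\psi(t)$, $|q|<t$ can be solved in $(p,q)\in\Z^2\smallsetminus\{0\}$ whenever $t$ is large. Thus $x$ belongs to the complement $D(\psi)^c$ exactly when there are arbitrarily large $t$ such that
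\begin{equation}\label{non}
\|rx\|\ge\psi(t)\quad\text{for all integers } 1\le r<t.
\end{equation}
It is customary to describe $\psi$, for large $t$, by the function
\begin{equation}\label{Psi}
\Psi(t):=\frac{t\psi(t)}{1-t\psi(t)},\qquad\text{so that}\qquad \psi(t)=\frac1t-\frac1{t(\Psi(t)+1)}.
\end{equation}

Davenport \& Schmidt \cite{DaSc} showed that $D(\psi)$ is Lebesgue null if $\Psi$ is constant. For non-decreasing $\Psi$, Kleinbock \& Wadleigh \cite{KW} obtained a zero-one law, which Str\"ombergsson \& Yu \cite{SY} have recently extended to matrices.

Finer information is carried by the Hausdorff measures $\HH^f$. Here $f:(0,\infty)\to(0,\infty)$ is a \emph{dimension function}: it is continuous and non-decreasing, and $f(0+)=0$. Following \cite{HKWW}, we call $f$ \emph{essentially sub-linear} if
\begin{equation}\label{esl}
\limsup_{u\to0}\frac{f(Bu)}{f(u)}<B\quad\text{for some } B>1.
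\end{equation}
The basic examples are $f(u)=u^s$ with $0<s<1$. The series that decides the measure, taken over all large integers $q$, is
\begin{equation}\label{series}
\sum_q q\,f\Big(\frac1{q^2\Psi(q)}\Big).
\end{equation}

\begin{thm}[{cf.\ \cite[Theorems 1.4 and 1.6]{HKWW}}]\label{main}
Let $\psi$ be as above, and let $f$ be an essentially sub-linear dimension function.
\begin{itemize}
\item[(i)] If \eqref{series} converges, then $\HH^f\big(D(\psi)^c\big)=0$.
\item[(ii)] If \eqref{series} diverges and $q^2\Psi(q)$ is eventually non-decreasing, then $\HH^f\big(D(\psi)^c\cap I\big)=\infty$ for every interval $I$.
\end{itemize}
\end{thm}

\begin{rem}
Theorems 1.4 and 1.6 of \cite{HKWW} are stated with no monotonicity condition on $\Psi$, but they are deduced from Theorem 1.8 there, which assumes that $\Psi$ is non-decreasing. The condition in (ii) is weaker than that assumption. With no condition at all, the divergence statement is false: see Example~\ref{counter}.
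\end{rem}

We also recover the companion result on partial quotients. For irrational $x=[a_1,a_2,\dots]$ with convergents $p_n/q_n$, set
$$
G(\Psi):=\big\{x\in[0,1)\smallsetminus\Q:\ a_na_{n+1}>\Psi(q_n)\text{ for i.m. } n\big\}.
$$

\begin{thm}[{\cite[Theorem 1.8]{HKWW}}]\label{G}
For any positive non-decreasing $\Psi$ and any essentially sub-linear dimension function $f$, the measure $\HH^f\big(G(\Psi)\big)$ is $0$ if \eqref{series} converges and $\infty$ if it diverges.
\end{thm}

The proof in \cite{HKWW} first passes from $D(\psi)^c$ to $G(\Psi)$ by a criterion from \cite{KW}. Convergence is then handled by measuring and counting continued fraction cylinders. Divergence rests on a refinement of Jarn\'ik's theorem \cite{Ja}, which is obtained from Khintchine's theorem by adjusting the proof of the Mass Transference Principle of Beresnevich \& Velani \cite{BV}. Bos, Hussain \& Simmons \cite{BHS} later treated a wider class of dimension functions, by building measures on cylinders and applying the general principle of Hussain \& Simmons \cite{HS}. Other proofs of mass transference can be found in \cite{EB,He}. None of these results is used below.

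\subsection{Rational approximation and improving Dirichlet's theorem}

Given any positive function $\Psi$ on the large integers, put
$$
\rho(q):=\frac1{q^2(\Psi(q)+2)},\qquad
W(\Psi):=\Big\{x\notin\Q:\ \Big|x-\frac pq\Big|\le\rho(q)\text{ for i.m. reduced }\frac pq\Big\}.
$$
Let $V(\Psi)$ be the set of $x\in\R$ such that, for i.m.\ $q$, there are integers $p,r$ with
\begin{equation}\label{V}
1\le r\le q,\qquad rp\equiv\pm1\pmod q,\qquad \Big|x-\frac pq\Big|\le\frac1{rq\Psi(q)}.
\end{equation}
A few lines (Lemmas \ref{incD} and \ref{incG}) show that
$$
W(\Psi)\subset D(\psi)^c\subset V(\Psi)\qquad\text{and}\qquad W(\Psi)\cap[0,1)\subset G(\Psi)\subset V(\Psi).
$$
Hence Theorems \ref{main} and \ref{G} both follow from the next statement.

\begin{thm}\label{core}
Let $f$ be an essentially sub-linear dimension function.
\begin{itemize}
\item[(i)] If \eqref{series} converges, then $\HH^f\big(V(\Psi)\big)=0$.
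\item[(ii)] If \eqref{series} diverges and $q^2\Psi(q)$ is eventually non-decreasing, then $\HH^f\big(W(\Psi)\cap I\big)=\infty$ for every interval $I$.
\end{itemize}
\end{thm}

For (ii) we take a cover with finite $f$-sum and find a point that it misses, by means of a single nested sequence of intervals. This strategy is classical, going back to Jarn\'ik \cite{Ja} and Baker \& Schmidt \cite{BS}. Two things make it short here. The property passed from one interval to the next involves only lengths, and not $f$. Also, each step takes place at a single scale, found by Fubini's theorem; this replaces the measures spread over many scales in \cite{BV,BHS}. The idea of bounding $D(\psi)^c$ from below by well approximable numbers, and the double sum that appears in the proof of (i), both come from \cite{HKWW}.

Section \ref{S2} contains the inclusions and two standard estimates. The divergence and convergence cases of Theorem \ref{core} are proved in \S\ref{S3} and \S\ref{S4}. Section \ref{S5} gives the counterexample and some comments.

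\section{Preliminaries and auxiliary results}\label{S2}

\subsection{Hausdorff measure and dimension functions}

By definition, $\HH^f(E)$ is the limit as $\delta\to0$ of the infimum of $\sum_i f(|U_i|)$ over countable covers of $E$ by intervals $U_i$ of length at most $\delta$. Countable sets are therefore null. So is $\limsup U_i$ whenever $\sum_i f(|U_i|)<\infty$, since every tail of the sequence covers it.

By \eqref{esl} there are $\alpha\in(0,1)$ and $u_0>0$ with $f(Bu)\le B^\alpha f(u)$ for $u\le u_0$. We replace $f(u)$ by $f(\min(u,u_0))$ once and for all. This affects neither $\HH^f$ nor the convergence of \eqref{series}, and it makes the last inequality valid for all $u>0$. Iterating it gives
\begin{equation}\label{doub}
f(\lambda u)\le B\lambda^\alpha f(u)\qquad(u>0,\ \lambda\ge1).
\end{equation}
Taking $\lambda=1/u$, and then $\lambda=1/y$, we obtain, with $C=B/(1-\alpha)$,
\begin{equation}\label{key}
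\lim_{u\to0}\frac{f(u)}u=\infty\qquad\text{and}\qquad\int_0^1 f(u/y)\,dy\le Cf(u)\quad(u>0).
\end{equation}
This integral inequality drives both halves of the proof.

\subsection{The inclusions}

The first lemma takes the place of the continued fraction criteria of \cite{DaSc,KW}.

\begin{lem}\label{incD}
For $\psi$ and $\Psi$ as in \S1.1, we have $W(\Psi)\subset D(\psi)^c\subset V(\Psi)$.
\end{lem}

\begin{proof}
If $p/q$ is reduced and $|x-p/q|\le\rho(q)$, then for $1\le r<q$ we have $\|rx\|\ge 1/q-q\rho(q)\ge\psi(q)$ by \eqref{Psi}. This is \eqref{non} with $t=q$, and the first inclusion follows.

Now suppose that \eqref{non} holds for a large $t$. Let $q$ be the least positive integer such that $|qx-p|<\psi(t)$ for some $p\in\Z$; it exists by Dirichlet's theorem. Then $q\ge t$, and $\gcd(p,q)=1$ by minimality. Write $x=p/q\pm\eta$ with $\eta\ge0$, and choose $1\le r<q$ with $rp\equiv\mp1\pmod q$. By minimality again,
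$$
\psi(t)\le\|rx\|\le|1/q-r\eta|.
$$
Since $r\eta\le q\eta<\psi(t)$, this forces $1/q-r\eta\ge\psi(t)\ge\psi(q)$. By \eqref{Psi} we get $r\eta\le1/(q\Psi(q))$, which gives \eqref{V}. As $q\ge t$, the second inclusion follows.
\end{proof}

The next lemma is needed only for Theorem \ref{G}.

\begin{lem}\label{incG}
For any positive $\Psi$, we have $W(\Psi)\cap[0,1)\subset G(\Psi)\subset V(\Psi)$.
\end{lem}

\begin{proof}
We use the textbook facts \cite{Kh} that $q_{n-1}p_n\equiv\pm1\pmod{q_n}$, that $q_n\ge a_nq_{n-1}$, and that
$$
\frac1{(a_{n+1}+2)q_n^2}<\Big|x-\frac{p_n}{q_n}\Big|<\frac1{a_{n+1}q_n^2}\le\frac1{a_na_{n+1}q_{n-1}q_n}.
$$
If $a_na_{n+1}>\Psi(q_n)$, the upper bound gives \eqref{V} with $(p,q,r)=(p_n,q_n,q_{n-1})$. In the other direction, a reduced fraction with $|x-p/q|\le\rho(q)<1/(2q^2)$ is a convergent $p_n/q_n$ by Legendre's theorem, and the lower bound then gives $a_{n+1}>\Psi(q_n)$.
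\end{proof}

\subsection{Counting fractions}

Let $F_Q$ be the set of rationals with denominator at most $Q$. Distinct points of $F_Q$ are at least $Q^{-2}$ apart. The following count is classical.

\begin{lem}\label{count}
A bounded interval $I$ contains at least $1+|I|Q^2/6$ points of $F_Q$ for all large $Q$.
\end{lem}

\begin{proof}
For $y\ge1$, the number of integer pairs $(p,q)$ with $1\le q\le y$ and $p/q\in I$ is $A(y)=|I|y^2/2+O(y)$. So the number of coprime pairs with $q\le Q$ is at least
$$
A(Q)-\sum_{d=2}^QA(Q/d)\ge\Big(1-\frac{\pi^2}{12}\Big)|I|Q^2-O(Q\log Q),
$$
and $1-\pi^2/12>1/6$.
\end{proof}

\section{Proof of Theorem \ref{core}: the divergence case}\label{S3}

After redefining finitely many values, we may assume that $\rho$ is non-increasing on all of $\N$ and that $\rho(q)\le q^{-2}$. We have
\begin{equation}\label{div}
\sum_q qf\big(\rho(q)\big)=\infty.
\end{equation}
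Indeed, if $\Psi(q)\ge2$ for all large $q$, this follows from the divergence of \eqref{series} and from \eqref{doub} with $\lambda=2$. Otherwise $\rho(Q)\ge1/(4Q^2)$ for i.m.\ $Q$. For such $Q$ the $Q$th partial sum is at least $\frac12Q^2f\big(1/(4Q^2)\big)$, which tends to infinity by \eqref{key}.

Suppose that $\HH^f\big(W(\Psi)\cap I_0\big)<\infty$ for some compact interval $I_0$. Then $(W(\Psi)\cup\Q)\cap I_0$ has arbitrarily fine covers with bounded $f$-sums. Since $u/f(u)\to0$ as $u\to0$, we can fix a cover of this set by intervals $U_i$ whose lengths $u_i>0$ satisfy
\begin{equation}\label{cover}
\sum_if(u_i)<\infty\qquad\text{and}\qquad\sum_iu_i\le\frac{|I_0|}8.
\end{equation}
We first find scales at which this cover is small. For $v>0$, put
$$
N(v):=\sum_i\min(1,u_i/v).
$$

\begin{lem}\label{scale}
$\displaystyle\liminf_{Q\to\infty}N\big(\rho(Q)\big)/Q^2=0$.
\end{lem}

\begin{proof}
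If not, there is $c>0$ with $N(\rho(Q))\ge cQ^2\ge c(1+\dots+Q)$ for all $Q\in\N$. As $N$ and $\rho$ are non-increasing, it follows that
$$
c\sum_{q:\,\rho(q)\ge v}q\le N(v)\qquad\text{for all } v>0.
$$
Integrate this against the Stieltjes measure $df(v)$, which gives mass $f(w)$ to $(0,w]$. Since $\min(1,u/v)$ is the length of $\{y\in(0,1]:v\le u/y\}$, Fubini's theorem and \eqref{key} yield
$$
c\sum_qqf\big(\rho(q)\big)\le\sum_i\int_0^1f(u_i/y)\,dy\le C\sum_if(u_i)<\infty.
$$
This contradicts \eqref{div}.
\end{proof}

Call a compact interval $I$ \emph{light} if the lengths of those $U_i$ that meet $I$ add up to at most $|I|/8$. By \eqref{cover}, $I_0$ is light.

\begin{lem}\label{step}
If $I$ is light, then for i.m.\ $Q$ it contains a light interval of the form $[a,a+\rho(Q)]$ with $a\in F_Q$.
\end{lem}

\begin{proof}
Let $Q$ be large and write $v=\rho(Q)\le Q^{-2}$. Consider the intervals $J=[a,a+v]$, where $a$ runs through all points of $F_Q\cap I$ except the largest. They lie in $I$, and by Lemma~\ref{count} there are at least $|I|Q^2/6$ of them. Because the points $a$ are $Q^{-2}$-separated, $U_i$ meets at most $Q^2u_i+2$ of them.

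If $J$ is not light, then $\sum_{U_i\cap J\ne\varnothing}\min(1,8u_i/v)\ge1$. So if no $J$ is light, summing over $J$ gives
$$
\frac{|I|Q^2}6\le\sum_{U_i\cap I\ne\varnothing}(Q^2u_i+2)\min(1,8u_i/v)\le\frac{|I|Q^2}8+16N\big(\rho(Q)\big),
$$
where the last step uses the lightness of $I$. By Lemma \ref{scale}, this fails for i.m.\ $Q$.
\end{proof}

Repeated use of Lemma \ref{step} gives light intervals $I_0\supset I_1\supset I_2\supset\cdots$, where for $k\ge1$ the interval $I_k$ has length $\rho(Q_k)$ and left endpoint in $F_{Q_k}$, and $Q_k\to\infty$. Let $x$ be their common point. If $x$ were in some $U_i$, we would have $u_i\le|I_k|/8$ for all $k$, which is impossible. Thus $x$ is not covered, and in particular it is irrational.

The left endpoint $p/q$ of $I_k$, in lowest terms, satisfies $|x-p/q|\le\rho(Q_k)\le\rho(q)$. These endpoints converge to the irrational $x$, so infinitely many of them are distinct. Hence $x\in W(\Psi)\cap I_0$, although the $U_i$ cover this set. This contradiction proves (ii). \qed

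\section{Proof of Theorem \ref{core}: the convergence case}\label{S4}

Since $V(\Psi)$ is invariant under integer translations, it suffices to consider $V(\Psi)\cap[0,1]$. For given $q$ and $r$, the congruence in \eqref{V} requires $\gcd(r,q)=1$ and determines $p$ modulo $q$ up to sign. The corresponding $x\in[0,1]$ are therefore covered by four intervals of length $2/(rq\Psi(q))$. Each point of $V(\Psi)\cap[0,1]$ lies in infinitely many of these intervals, so $\HH^f\big(V(\Psi)\big)=0$ provided that
\begin{equation}\label{double}
\sum_q\sum_{\substack{1\le r\le q\\ \gcd(r,q)=1}}f\Big(\frac2{rq\Psi(q)}\Big)<\infty.
\end{equation}
Put $u=1/(q^2\Psi(q))$. By the monotonicity of $f$, \eqref{key} and \eqref{doub}, the inner sum is at most
$$
\sum_{r=1}^qf\Big(\frac{2u}{r/q}\Big)\le q\int_0^1f(2u/y)\,dy\le2BC\,qf(u).
$$
So the convergence of \eqref{series} implies \eqref{double}. This proves (i), and completes the proofs of Theorems \ref{main} and \ref{G}. \qed

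\section{Final comments and open problems}\label{S5}

\subsection{}
The monotonicity condition cannot be removed from Theorem \ref{main}(ii). The reason is that the monotonicity of $\psi$ places no restriction on the values $\Psi(q)$ once they are at least $q$. As in the example of Duffin \& Schaeffer \cite{DuSc}, we can then exploit integers for which Euler's function $\varphi$ is small.

\begin{exa}\label{counter}
Choose integers $n_1<n_2<\cdots$ with $\varphi(n_k)/n_k\le2^{-k}$, for instance suitable factorials. Set $\Psi(q)=q^2$ if $q$ is one of the $n_k$, and $\Psi(q)=q^{10}$ for all other $q\in\N$. Define $\psi(q)$ by \eqref{Psi}, and let $\psi(t)=\psi(\lceil t\rceil)$ for real $t\ge1$. Since $\Psi(q)\ge q$, we have $1/(q+1)\le\psi(q)<1/q$. Hence $\psi$ is non-increasing and $t\psi(t)<1$.

Take $f(u)=u^{1/4}$. The series \eqref{series} diverges, because its term at each $n_k$ equals $1$. On the other hand, the inner sum in \eqref{double} is at most
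$$
\sum_{r=1}^{\varphi(q)}\Big(\frac2{rq\Psi(q)}\Big)^{1/4}\le\frac{2\varphi(q)^{3/4}}{(q\Psi(q))^{1/4}}.
$$
This is at most $2\cdot2^{-3k/4}$ for $q=n_k$, and at most $2q^{-2}$ otherwise. So \eqref{double} holds, and Lemma \ref{incD} gives $\HH^{1/4}\big(D(\psi)^c\big)=0$.
\end{exa}

\subsection{}
Theorem 1.4 of \cite{HKWW} also allows $f(u)=u^s$ with $s=0$, which is not a dimension function. In that case the series always diverges, and the assertion is that $D(\psi)^c$ is infinite. This follows from Lemma \ref{incD} with no condition on $\Psi$, because $W(\Psi)$ contains a countable intersection of dense open sets.

\subsection{}
The integral inequality in \eqref{key} fails for functions such as $f(u)=u\log(1/u)$, and for these a different series is needed \cite{BHS}. The definition of a light interval, however, makes no reference to $f$.

\begin{prob}
Can the divergence case of \cite[Theorem 1.5]{BHS} also be proved with a single nested sequence of light intervals?
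\end{prob}

\end{document}
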